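\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fb}{\mathfrak b}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\HG}{H_G^*}
\newcommand{\U}{\mathrm U}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\bas}{\Omega_{\mathrm{bas}}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\title{The equivariant cohomology ring of an action\\ of arbitrary cohomogeneity}
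\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe the rational equivariant cohomology ring of any smooth action of a compact Lie group on a closed manifold. We obtain closed formulas, free of orientability hypotheses, for polar actions and in cohomogeneity at most two, and deduce that every hyperpolar action on a closed connected manifold is Cohen--Macaulay.
\end{abstract}

\section{Introduction}

The equivariant cohomology of a homogeneous space $G/H$ is the cohomology of $BH$. For manifolds whose orbit space is an interval, Carlson, Goertsches, He, and Mare \cite[Thms.~1.1, 1.2]{CGHM} expressed the ring in closed form in terms of the isotropy groups, provided certain sphere bundles are orientable. This proviso already fails for the irreducible action of $\SO(3)$ on $S^4$, and the Mayer--Vietoris argument behind their formulas depends on the orbit space being one-dimensional. In this paper we remove both restrictions.

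Throughout, $G$ is a compact Lie group, not necessarily connected. Coefficients are rational unless we say otherwise, and $H_K^*=H^*(BK)$. We begin with cohomogeneity one, where the answer is shortest.

\begin{theorem}\label{thm:one}
Let $M$ be the double mapping cylinder of $G/K^-\leftarrow G/H\to G/K^+$, where each of $K^\pm/H$ is a sphere, possibly $S^0$, or the Poincar\'e homology sphere. Put $R=H^*_{H_0}$ and $\pi=\pi_0H$. If $K^\pm/H$ is odd-dimensional, let $e_\pm$ be an indeterminate of degree $1+\dim K^\pm/H$ on which $\pi$ acts by the orientation character of $K^\pm/H$; then $H^*_{K^\pm}\cong R[e_\pm]^\pi$. If it is even-dimensional, then $H^*_{K^\pm}$ is the fixed subring of an involution $w_\pm$ of $H^*_H$, possibly trivial.
\begin{enumerate}
\item[(a)] If both dimensions are odd, then
$\HG M\cong\big(R[e_-,e_+]/(e_-e_+)\big)^\pi$.
\item[(b)] If $\dim K^+/H$ is odd and $\dim K^-/H$ is even, then
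$\HG M\cong H^*_{K^-}\oplus\big(e_+R[e_+]\big)^\pi\subset R[e_+]$.
\item[(c)] If both are even, then
$\HG M\cong(H^*_H\otimes H^*S^1)^{\langle w_-,w_+\rangle}$,
where $w_\pm$ act on $H^1S^1$ by $-1$.
\end{enumerate}
These are isomorphisms of $\HG$-algebras for the structures induced by the inclusions $K^\pm\le G$.
\end{theorem}

In higher cohomogeneity the group diagram is replaced by a diagram of tori. Let $M$ be a smooth $G$-manifold without boundary. Call $S\le G$ an \emph{isotropy torus} if it is a maximal torus of some stabilizer $G_x$. Write $F_S^\circ$ for the set of all such $x$ and $F_S$ for its closure, which is a union of components of $M^S$. With $Z_S$ and $N_S$ the centralizer and normalizer of $S$, set
\[
W_S=N_S/Z_S,\qquad X_S^\circ=F_S^\circ/Z_S,\qquad X_S=F_S/Z_S .
\]
Let $M_j$ and $U_j$ be the sets of points whose stabilizer has rank exactly $j$ and at most $j$, respectively. Finally put
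\[
L_j=\varinjlim\HG(V\cap M_{j-1}),
\]
where $V$ runs over the invariant open neighbourhoods of $M_j$ in $U_j$. There are natural maps $\HG M_{j-1}\to L_j\leftarrow\HG M_j$; the second, $\sigma_j$, extends a class to some $V$ and then restricts it.

\begin{theorem}\label{thm:general}
Let $M$ be a smooth $G$-manifold with finitely many orbit types, for instance a closed one, and let $r$ be the rank of $G$. Restriction is an isomorphism of $\HG$-algebras
\[
\HG M\ \cong\ \HG M_0\times_{L_1}\HG M_1\times_{L_2}\cdots\times_{L_r}\HG M_r .
\]
Moreover $\HG M_j\cong\prod_{[S]}(H^*X_S^\circ\otimes H_S^*)^{W_S}$, the product being over the conjugacy classes of $j$-dimensional isotropy tori.
\end{theorem}

For two large classes of actions the rings $L_j$ can be eliminated. Recall that an isometric action on a complete manifold is \emph{polar} if it admits a \emph{section}, a complete, totally geodesic, immersed submanifold meeting all orbits, always orthogonally. It is \emph{hyperpolar} if the sections are flat. Write $S'\prec S$ if $S'<S$ are isotropy tori and $\dim S/S'=1$. Then $X_{S,S'}=(F_S\cap F_{S'})/Z_S$ is a union of components of $X_S$, and it maps to $X_{S'}$.

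\begin{theorem}\label{thm:polar}
Let $M$ be a closed $G$-manifold which is polar or has cohomogeneity at most two. Then $\HG M$ is isomorphic to the ring $\cE(M)$ of conjugation-invariant families
\[
a_S\in H^*X_S\otimes H^*_S\qquad(S\text{ an isotropy torus})
\]
such that $a_S$ and $a_{S'}$ have the same image in $H^*X_{S,S'}\otimes H^*_{S'}$ whenever $S'\prec S$. In the polar case $f\in\HG$ acts as the family $(1\otimes f|_S)$.
\end{theorem}

Goertsches and Mare \cite{GM} showed that $\HG M$ is a Cohen--Macaulay module in cohomogeneity one. Goertsches, Hagh Shenas Noshari, and Mare \cite{GHM} extended this to hyperpolar actions on symmetric spaces of compact type, using the classification of such actions, and Amann and Zarei \cite{AZ} showed that it can fail for cohomogeneity-one Alexandrov spaces. Theorem~\ref{thm:polar} gives the following, which covers all hyperpolar actions on closed connected manifolds and all polar actions on compact symmetric spaces.

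\begin{theorem}\label{thm:CM}
Let $G$ act polarly on a closed connected manifold $M$, with sections of nonnegative curvature operator. Then the Cartan model of $M$ is formal as a differential graded algebra over $H^*(BG;\R)$, and $\HG M$ is a Cohen--Macaulay $\HG$-module. If $G$ is connected and $M$ is orientable, then $\HG M$ is a Gorenstein ring.
\end{theorem}

The two most obvious strengthenings are false. Theorem~\ref{thm:polar} fails in cohomogeneity three (Example~\ref{ex:three}), and nonnegative sectional curvature does not suffice in Theorem~\ref{thm:CM} (Example~\ref{ex:sec}).

Our method has several antecedents. The strata $M_j$ and the modules they carry were studied for connected $G$ by Baird \cite{Baird}, Goertsches--Rollenske \cite{GR}, and Franz \cite{Franz}. The short exact sequences of Section~\ref{sec:rank} are due to Duflot \cite{Duflot} for tori; see \cite{AFP,Franz} for the homological theory of this filtration, including nonabelian groups. We prove what we need, but claim no novelty for these ingredients. The shape of Theorem~\ref{thm:general} is taken from the theorem of Vezzosi and Vistoli \cite{VV} on the K-theory of actions of diagonalizable groups. Albin and Melrose \cite{AM} give a cochain model for general actions, of a different kind. For locally standard torus actions, face-ring formulas akin to Theorem~\ref{thm:polar} are known, even integrally \cite{MP,Yu,Wei}.

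\section{The rank filtration}\label{sec:rank}

In this section $M$ has finitely many orbit types, and hence finitely many conjugacy classes of isotropy tori. We use sheaf cohomology \cite{Bredon}, and in any finite range of degrees we replace $EG$ by a highly connected closed free $G$-manifold $E$. The equivariant cohomology of a closed invariant subset is then the direct limit of that of its invariant neighbourhoods. Fix an embedding $G\le\U(n)$ and put $A=H^*_{\U(n)}$.

By the slice theorem $U_j$ is open. The set $M_j$ is closed in $U_j$ and usually singular, but $F_S^\circ=M^S\cap U_{\dim S}$ is a manifold. For $x\in M^S$ the group $(Z_S)_x$ contains a maximal torus of $G_x$, so $x\in F_S^\circ$ if and only if $(Z_S)_x$ has identity component $S$. By the principal orbit theorem, $F_S^\circ$ is therefore dense in each component of $M^S$ that it meets.

The trace form of $\U(n)$ is rational on cocharacters. Hence the orthogonal projection $\fz_S\to\fs$ defines an $N_S$-equivariant ring section $H_S^*\to H^*_{Z_S}$ of the restriction map.

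\begin{lemma}\label{lem:LH}
This section and pullback from the orbit space induce a $W_S$-equivariant ring isomorphism $H^*X_S^\circ\otimes H_S^*\to H^*_{Z_S}F_S^\circ$.
\end{lemma}

\begin{proof}
The stalks of the Leray sheaf of $EG\times_{Z_S}F_S^\circ\to X_S^\circ$ are the rings $H^*_{(Z_S)_x}$. Each equals $H_S^*$, because the identity component $S$ of $(Z_S)_x$ is central. The Leray--Hirsch theorem applies.
\end{proof}

For $x\in F_S^\circ$, let $\theta$ be the quotient of the $S$-equivariant Euler class of $\nu_x=T_xM/T_xM^S$ by that of $\fg/\fz_S$. This is a nonzero homogeneous rational function on $\fs$, which up to sign depends only on the component of $X_S^\circ$ containing the image of $x$. The expression $H^*X_S^\circ\otimes\theta H_S^*$ is to be read component by component.

\begin{lemma}\label{lem:strata}
With products taken over the conjugacy classes of $j$-dimensional isotropy tori, there are isomorphisms, of $\HG$-algebras and $\HG$-modules respectively,
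\[
\HG M_j\cong\prod_{[S]}(H^*X_S^\circ\otimes H_S^*)^{W_S},\qquad
\HG(U_j,U_{j-1})\cong\prod_{[S]}(H^*X_S^\circ\otimes\theta H_S^*)^{W_S}.
\]
\end{lemma}

\begin{proof}
The action map
\[
p\colon\widetilde M_j=\coprod_{[S]}G\times_{N_S}F_S^\circ\longrightarrow U_j
\]
is smooth and proper with image $M_j$. Its fibre over $x$ is the space of maximal tori of $G_x$, which is rationally acyclic. Let $U$, $C$, $\widetilde C$ be the result of applying $E\times_G-$ to $U_j$, $M_j$, $\widetilde M_j$. By the Vietoris--Begle theorem, $\widetilde C\to C$ is a cohomology isomorphism, also with compact supports and with coefficients in any local system on $C$. Thus $\HG M_j\cong\prod H^*_{N_S}F_S^\circ$, and the first formula follows from Lemma~\ref{lem:LH} by transfer.

Let $m$ and $o$ be the dimension and orientation sheaf of $U$. Poincar\'e--Alexander duality in $U$ and in $\widetilde C$ gives
\[
H^k(U,U\setminus C)\cong H_c^{m-k}(C;o)^\vee\cong H_c^{m-k}(\widetilde C;p^*o)^\vee\cong H^{k-c}(\widetilde C;\mathcal O),
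\]
where $c$ and $\mathcal O$ are the locally constant rank and the orientation sheaf of the virtual bundle $\nu-\fg/\fz_S$. The inverse of this composite is the Gysin map of $p$, so it is $\HG$-linear and independent of $E$. Since $S$ fixes no nonzero vector of $\nu$ or $\fg/\fz_S$, a generic element of $\fs$ orients both of them $Z_S$-invariantly. Hence $\mathcal O$ is trivial on the covering $E\times_{Z_S}F_S^\circ$, and the last group consists of the invariants in $H^*X_S^\circ\otimes H_S^*$ for the action of $W_S$ twisted by orientation signs. These are the signs by which $W_S$ moves $\theta$, and $\theta$ has degree $c$.
\end{proof}

In the next lemma, we do not require the quotient by a regular sequence to be nonzero.

\begin{lemma}\label{lem:regular}
Let $d\in\{1,2\}$ and suppose $U_{j-d}\neq\varnothing$. There are homogeneous $f_1,\dots,f_d\in A$ such that
\begin{enumerate}
\item[(i)] a power of each $f_i$ annihilates $\HG V$ for every invariant open $V\subset U_{j-d}$;
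\item[(ii)] for each $k\geq1$, the sequence $f_1^k,\dots,f_d^k$ is regular on $\HG M_j$ and on $\HG(U_j,U_{j-1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I\subset A$ be the ideal of elements vanishing on all isotropy tori of dimension at most $j-d$, so that $\dim A/I\le j-d$. For a $j$-dimensional torus $S$, the ring $H_S^*$ is finite over $A$. Thus $\ker(A\to H_S^*)$ is a prime of dimension $j$ and does not contain $I$. By prime avoidance there is a homogeneous $f_1\in I$ with $f_1|_S\ne0$ for all $j$-dimensional isotropy tori $S$. If $d=2$, then for each irreducible factor $q$ of some $f_1|_S$, the prime $\ker(A\to H_S^*/(q))$ has dimension $j-1$. Choose a homogeneous $f_2\in I$ outside these finitely many primes. Then $f_1^k|_S,\dots,f_d^k|_S$ is regular in $H_S^*$.

Now filter $H^*X_S^\circ\otimes H_S^*$ by degree in the first factor. This is a finite filtration by $A$-submodules, whose quotients are free $H_S^*$-modules on which $f\in A$ acts through $f|_S$. The modules of Lemma~\ref{lem:strata} are products of direct summands of such modules, up to shifts, and (ii) follows. Applying the same filtration to $V$ shows that $f_i^{1+\dim M}$ annihilates $\HG(V\cap U_l,V\cap U_{l-1})$ for $l\le j-d$. The long exact sequences of these pairs give (i).
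\end{proof}

\begin{proposition}\label{prop:duflot}
The restriction $\iota_j\colon\HG(U_j,U_{j-1})\to\HG M_j$ is injective. Consequently the sequences
\[
0\to\HG(U_j,U_{j-1})\to\HG U_j\to\HG U_{j-1}\to0
\]
are exact and $\HG M\to\prod_j\HG M_j$ is injective.
\end{proposition}

\begin{proof}
We may assume $U_{j-1}\ne\varnothing$. For an invariant open neighbourhood $V$ of $M_j$ in $U_j$, excision gives $\HG(U_j,U_{j-1})\cong\HG(V,V\setminus M_j)$. Passing to the limit over $V$, we obtain a long exact sequence
\begin{equation}\label{eq:les}
\cdots\to\HG(U_j,U_{j-1})\xrightarrow{\ \iota_j\ }\HG M_j\to\varinjlim\HG(V\setminus M_j)\to\cdots.
\end{equation}
Take $f_1$ from Lemma~\ref{lem:regular} with $d=1$. A power of $f_1$ annihilates the third term, and hence $\ker\iota_j$. As $f_1$ is injective on the first term, $\ker\iota_j=0$. Since $\iota_j$ factors through $\HG U_j$, the remaining claims follow, the last by induction on $j$.
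\end{proof}

The next proposition is the reason that only consecutive strata need to be compared.

\begin{proposition}\label{prop:kernel}
The kernel of $\sigma_j\colon\HG M_j\to L_j$ is the image of $\iota_j$.
\end{proposition}

\begin{proof}
By \eqref{eq:les}, $\im\iota_j\subset\ker\sigma_j$, with equality if $U_{j-2}$ is empty. Otherwise take $f_1,f_2$ from Lemma~\ref{lem:regular} with $d=2$. Let $b\in\ker\sigma_j$, and extend it to a neighbourhood $V$ so small that it vanishes on $V\cap M_{j-1}$. For large $k$ the classes $f_i^kb$ also vanish on $V\cap U_{j-2}$. They therefore vanish on $V\setminus M_j$, by Proposition~\ref{prop:duflot} for that manifold.

By \eqref{eq:les} we may write $f_i^kb=\iota_ju_i$. Injectivity of $\iota_j$ gives $f_2^ku_1=f_1^ku_2$, so by regularity $u_1=f_1^ku$ for some $u$. Then $f_1^k(b-\iota_ju)=0$ in $\HG M_j$, whence $b=\iota_ju$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
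By Proposition~\ref{prop:duflot}, restriction embeds $\HG M$ in the fibre product. Let $(a_j)$ be an element of the latter, and suppose inductively that $a_0,\dots,a_{j-1}$ are the restrictions of a class on $U_{j-1}$. By Proposition~\ref{prop:duflot} this class extends to some $a\in\HG U_j$. Both $a_j$ and $a|_{M_j}$ have the same image in $L_j$ as $a_{j-1}$, so their difference is $\iota_ju$ for some $u$ by Proposition~\ref{prop:kernel}. Adding the image of $u$ to $a$ completes the induction. The description of $\HG M_j$ is in Lemma~\ref{lem:strata}.
\end{proof}

\begin{remark}
We have also shown that $\HG M\cong\bigoplus_{[S]}(H^*X_S^\circ\otimes\theta H_S^*)^{W_S}$ as a graded vector space, the sum being over all conjugacy classes of isotropy tori.
\end{remark}

\section{Polar actions and actions of cohomogeneity two}\label{sec:polar}

Now let $M$ be as in Theorem~\ref{thm:polar}. For an invariant open set $V\subset M$, write $X_S(V)$, $X_S^\circ(V)$, $X_{S,S'}(V)$, and $\cE(V)$ for the objects defined using $V$ in place of $M$.

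We recall three standard facts.
\begin{enumerate}
\item[(F1)] The slice representations of a polar action are polar, and their sections are the tangent spaces to the sections through the point. The sections of a connected polar manifold are translates of each other. For a polar representation of a connected group, the orbit space is a closed Weyl chamber, whose interior consists of the orbits of maximal dimension \cite{PT,Dadok,GZ}.
\item[(F2)] For any smooth action of a compact Lie group, the complex $\bas$ of basic forms naturally computes the real cohomology of the orbit space \cite{Koszul}.
\item[(F3)] For a polar action, pullback to a section identifies the basic forms with the forms on the section invariant under its generalized Weyl group, that is, with the forms on the quotient orbifold \cite{Michor}. This statement is local on the orbit space, so it holds for immersed sections and over invariant open sets.
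\end{enumerate}
By (F3), for each invariant form $\omega$ on a polar manifold there is a unique basic form $h\omega$ with the same pullback to every section. The map $h$ is a homomorphism of differential graded algebras fixing basic forms.

\begin{lemma}\label{lem:sections}
If $M$ is polar, then $F_S$ is a polar $Z_S$-manifold, each of whose sections lies in a section of $M$. If $S'\prec S$, then each section of the $Z_S$-manifold $F_S\cap F_{S'}$ lies in a section of $F_{S'}$.
\end{lemma}

\begin{proof}
We first note that in a polar representation of a group $K$, a subspace $\fb$ with $\langle\mathfrak k\cdot\fb,\fb\rangle=0$ lies in a section. If $K_0$ fixes $\fb$ pointwise, then $\fb$ is orthogonal to all orbits and lies in every section. Otherwise pass to the slice representation at a vector of $\fb$ not fixed by $K_0$. This slice contains $\fb$, so (F1) and induction on $\dim K$ prove the assertion.

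Let $x\in F_S^\circ$, and let $\fb$ be the subspace of $S$-fixed vectors in the slice at $x$. This is the normal space to $Z_Sx$ in $F_S$. For $u,v\in\fb$, the linear form $\xi\mapsto\langle\xi u,v\rangle$ on $\fg_x$ is $S$-invariant and vanishes on $\fg_x^S=\fs$, so it is zero. Hence $\fb\subset T_x\Sigma$ for some section $\Sigma$ of $M$. The component of $\Sigma\cap M^S$ through $x$ is complete, totally geodesic, and orthogonal to the $Z_S$-orbits. Its tangent space at $x$ is the full normal space $\fb$, so it meets all orbits in its component of $X_S$ and is a section. The other sections over that component are its translates.

For the last claim, apply the first to the polar $Z_{S'}$-manifold $F_{S'}$ and the torus $S$.
\end{proof}

\begin{lemma}\label{lem:closure}
The restriction $H^*X_S(V)\to H^*X_S^\circ(V)$ is an isomorphism.
\end{lemma}

\begin{proof}
The slice representations of the $Z_S$-manifold $F_S$ are polar. For polar $M$ this follows from Lemma~\ref{lem:sections}. Otherwise they have cohomogeneity at most two, because $X_S^\circ\to M/G$ is finite-to-one by conjugacy of maximal tori. Such a representation is polar: the normal space to the orbit of a regular vector $v$ is spanned by $v$ and at most one other vector, so skew-symmetry shows it is orthogonal to all the orbits it meets.

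A point of $X_S$ has a basis of neighbourhoods $B/(Z_S)_x$, with $B$ a ball in a slice. By (F1), the intersection of such a neighbourhood with $X_S^\circ$ is the quotient by a finite group of the intersection of a ball about the origin with an open Weyl chamber. It is thus rationally acyclic, and the Leray spectral sequence of the inclusion gives the result.
\end{proof}

By Lemmas~\ref{lem:LH} and~\ref{lem:closure}, restricting a class $b\in\HG V$ to $F_S^\circ\cap V$ yields an element $b_S\in H^*X_S(V)\otimes H_S^*$.

\begin{proposition}\label{prop:compatible}
If $S'\prec S$, then $b_S$ and $b_{S'}$ have the same image in $H^*X_{S,S'}(V)\otimes H^*_{S'}$.
\end{proposition}

\begin{proof}
\emph{The polar case.} We may use real coefficients. Let $C_G(V)=(\R[\fg]\otimes\Omega(V))^G$ be the Cartan model, and define
\begin{equation}\label{eq:tau}
\tau_S\colon C_G(V)\to\bas(F_S\cap V)\otimes\R[\fs],\qquad
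(\tau_S\omega)(\xi)=h\big(\omega(\xi)|_{F_S\cap V}\big)\quad(\xi\in\fs),
\end{equation}
where $h$ refers to the polar action of $Z_S$. The vector fields generated by $\fs$ vanish on $F_S$, so $\tau_S$ is a map of differential graded algebras. It factors through $C_{Z_S}(F_S\cap V)$. Over $F_S^\circ$, the resulting map is left inverse to the map that multiplies a basic form by the pullback of a polynomial along $\fz_S\to\fs$. The latter induces the isomorphism of Lemma~\ref{lem:LH}, so $\tau_S$ induces $b\mapsto b_S$.

For $\xi\in\fs'$, the forms $(\tau_S\omega)(\xi)$ and $(\tau_{S'}\omega)(\xi)$ restrict to $Z_S$-basic forms on $F_S\cap F_{S'}\cap V$. By Lemma~\ref{lem:sections}, both have the same pullback as $\omega(\xi)$ to each section. They are therefore equal.

\smallskip
\emph{Cohomogeneity at most two.} Put $P=F_{S'}\cap V$, $\bar Z=Z_{S'}/S'$, and $Y=X_{S,S'}(V)$. The two images of $b$ are obtained by restricting it to $P$ and applying two ring homomorphisms
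\[
\phi,\psi\colon H^*_{Z_{S'}}P\to H^*Y\otimes H^*_{S'},
\]
defined by way of $F_{S'}^\circ$ and $F_S^\circ$ respectively. By Leray--Hirsch, the domain is generated by $H^*_{\bar Z}P$ and the copy of $H^*_{S'}$ given by orthogonal projection. On this copy both maps are $f\mapsto1\otimes f$, since the projection $\fz_S\to\fs'$ factors through $\fs$.

Both maps carry $H^k_{\bar Z}P$ into $H^kY\otimes1$. For $\phi$ this holds because $\bar Z$ acts on $F^\circ_{S'}$ with finite stabilizers. For $\psi$ it holds because these classes pass through
\[
H^*_{Z_S/S'}(F_S^\circ\cap P)\cong H^*Y\otimes H^*_{S/S'}.
\]
If $k\le1$, then $H^k_{\bar Z}P=H^k(P/\bar Z)$, and both maps are pullback along $Y\to P/\bar Z$. If $k\ge2$, then $H^kY=0$. Indeed, points of $F_S^\circ\cap F_{S'}$ are limits of points with stabilizers of smaller rank. So the orbifold $Y\cap X_S^\circ$ maps finite-to-one into the set of nonprincipal orbits and has dimension at most one, and Lemma~\ref{lem:closure} applies. Hence $\phi=\psi$.
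\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polar}]
By Lemmas~\ref{lem:strata} and~\ref{lem:closure}, $\prod_j\HG M_j$ is the ring of all conjugation-invariant families $(a_S)$. It remains to identify the conditions imposed by Theorem~\ref{thm:general}.

Apply the same two lemmas to a neighbourhood $V$ of $M_j$ in $U_j$. The sets $V\cap F_{S'}$ are cofinal among the $Z_{S'}$-invariant neighbourhoods of $M_j\cap F_{S'}$ in $U_j\cap F_{S'}$, because the $G$-saturation of a closed set is closed. In the limit we obtain
\[
L_j\cong\prod_{[S'],\ \dim S'=j-1}\Big(H^*\big((M_j\cap F_{S'})/Z_{S'}\big)\otimes H^*_{S'}\Big)^{W_{S'}}.
\]
For $x\in M_j\cap F_{S'}$, the maximal tori of $G_x$ containing $S'$ are conjugate in $(Z_{S'})_x$. Hence $(M_j\cap F_{S'})/Z_{S'}$ is a disjoint union of quotients by finite groups of spaces $X_{S,S'}\cap X_S^\circ$ with $S'\prec S$. Transfer and Lemma~\ref{lem:closure} now give an injection
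\[
L_j\hookrightarrow\prod_{S'\prec S,\ \dim S=j}H^*X_{S,S'}\otimes H^*_{S'} .
\]
An element $(a_{S'})$ of $\HG M_{j-1}$ is sent to the family of pullbacks of the $a_{S'}$. An element $(a_S)$ of $\HG M_j$ extends to some $b\in\HG V$ with $b_S=a_S$, and is sent to the pullbacks of the $b_{S'}$. By Proposition~\ref{prop:compatible} these are the images of the $a_S$. The fibre product is therefore $\cE(M)$. The action of $\HG$ in the polar case is read off from \eqref{eq:tau}.
\end{proof}

\begin{remark}\label{rmk:open}
The same proof gives $\HG V\cong\cE(V)$ for every invariant open $V\subset M$, and it works equally well over $\R$.
\end{remark}

\begin{example}
The action of $\SO(3)$ on $\mathrm{SU}(3)/\SO(3)$ has two classes of isotropy tori, $1\prec S=\SO(2)$. Here $X_1$ is a triangle and $X_S=X_{S,1}$ is a circle on which $W_S$ acts trivially. Writing $H_S^*=\Q[u]$, we find that the equivariant cohomology is the subring $\Q\oplus\big(H^*S^1\otimes u^2\Q[u^2]\big)$ of $H^*S^1\otimes\Q[u]$.
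\end{example}

\begin{example}\label{ex:three}
Let $S^1$ act on $S^4\subset\C^2\oplus\R$ by scalars on $\C^2$. The cohomogeneity is three, the fixed set is finite, and $X_1\cong S^3$. Thus $\cE(S^4)$ is nonzero in degree $3$, whereas $H^*_{S^1}S^4$ is concentrated in even degrees.
\end{example}

\section{Formality and the Cohen--Macaulay property}

In this section $M$ is as in Theorem~\ref{thm:CM}. We use real coefficients, which does not affect the Cohen--Macaulay or Gorenstein property.

For invariant open $V\subset M$, let $\cR(V)$ be the differential graded algebra of conjugation-invariant families $\omega_S\in\bas(F_S\cap V)\otimes\R[\fs]$ such that $\omega_S(\xi)=\omega_{S'}(\xi)$ on $F_S\cap F_{S'}\cap V$ whenever $S'\prec S$ and $\xi\in\fs'$. The proof of Proposition~\ref{prop:compatible} shows that the maps \eqref{eq:tau} assemble to a homomorphism $\tau\colon C_G(V)\to\cR(V)$. By Remark~\ref{rmk:open}, the composite
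\begin{equation}\label{eq:composite}
\HG V\xrightarrow{\ \tau\ }H^*\cR(V)\longrightarrow\cE(V)
\end{equation}
is an isomorphism.

\begin{lemma}\label{lem:model}
Both maps in \eqref{eq:composite} are isomorphisms for $V=M$.
\end{lemma}

\begin{proof}
First let $V$ be a tube about an orbit. Its radial contraction is equivariant and preserves each $F_S$, so the associated homotopy operator acts on $\cR(V)$. An $F_S$ meets the central orbit in finitely many $Z_S$-orbits, on which basic forms are constant functions. Thus $\cR(V)$ retracts to the families of locally constant functions. These make up $\cE(V)$, as the components of $X_S(V)$ are contractible. So both maps are isomorphisms for tubes.

Now $C_G$ and $\cR$ are nonnegatively graded complexes of sheaves on $M/G$. They are fine, being modules over the invariant smooth functions. As $\tau$ is a quasi-isomorphism on stalks, it is one on global sections.
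\end{proof}

\begin{proposition}\label{prop:formal}
Let $\cP\subset\cR(M)$ consist of the families whose coefficient forms are parallel along the sections of each $F_S$. Then
\[
C_G(M)\xrightarrow{\ \tau\ }\cR(M)\longleftarrow\cP
\]
are quasi-isomorphisms of algebras over $\R[\fg]^G$, and the differential of $\cP$ is zero.
\end{proposition}

\begin{proof}
Parallel forms are closed and form an algebra, and $\tau(\R[\fg]^G)\subset\cP$. By Lemma~\ref{lem:model}, it suffices to see that $\cP\to\cE(M)$ is bijective.

By Lemma~\ref{lem:sections} the sections of $F_S$ are totally geodesic in those of $M$, so the compact Riemannian orbifold $X_S$ has nonnegative curvature operator. Each of its cohomology classes has a unique harmonic representative \cite{Baily}, and by the Bochner formula the harmonic forms are exactly the parallel ones \cite{GaMe}. By (F3), each $a_S\in H^*X_S\otimes H_S^*$ therefore has a unique basic representative $\omega_S$ parallel along sections.

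Let $(a_S)\in\cE(M)$. By uniqueness, $(\omega_S)$ is conjugation-invariant. For $S'\prec S$ and $\xi\in\fs'$, the restrictions of $\omega_S(\xi)$ and $\omega_{S'}(\xi)$ to $F_S\cap F_{S'}$ are cohomologous basic forms. Both are parallel along sections, by Lemma~\ref{lem:sections}, so they are equal. Hence $(\omega_S)\in\cP$.
\end{proof}

What remains is a version of the argument of Avramov and Golod \cite{AG}, who characterized Gorenstein rings by Poincar\'e duality in Koszul homology.

\begin{proof}[Proof of Theorem~\ref{thm:CM}]
Formality is Proposition~\ref{prop:formal}. Put $B=\HG M$. Both $B$ and $\HG$ are finite over $A=\R[c_1,\dots,c_n]$, so it suffices to show that $B$ is Cohen--Macaulay over $A$.

Suppose first that the closed connected manifold $M'=\U(n)\times_GM$ is orientable, as it is when $G$ is connected and $M$ is orientable. Up to homotopy, $M'$ is a principal $\U(n)$-bundle over the Borel construction of $M$, with Chern classes $c_i$. Its cohomology ring is thus that of $C_G(M)\otimes\bigwedge[y_1,\dots,y_n]$ with $dy_i=c_i$ \cite[Ch.~IX]{GHV}. By Proposition~\ref{prop:formal} we may replace $C_G(M)$ with $B$ here, so
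\[
H^*M'\cong\Tor^A(B,\R)
\]
as graded algebras. The right side is therefore a Poincar\'e duality algebra. Its socle is a bihomogeneous line whose generator is a multiple of every nonzero bihomogeneous element. The socle hence lies in $\Tor_\ell$, where $\ell$ is the projective dimension of $B$.

Let $Q_\bullet\to B$ be the minimal graded free resolution over $A$, so that $Q_i\otimes_A\R=\Tor_i^A(B,\R)$. Lift the product of $B$ to a chain map $\mu\colon Q\otimes_AQ\to Q$; up to signs, this induces the product on $\Tor$. Choose a homogeneous $A$-linear map $\lambda\colon Q_\ell\to A$ whose reduction is nonzero on the socle. Since $Q_{\ell+1}=0$, the maps
\[
Q_i\to\Hom_A(Q_{\ell-i},A),\qquad x\mapsto\lambda\mu(x\otimes-),
\]
commute with the differentials up to sign. They are bijective modulo $A^{>0}$ by Poincar\'e duality, and hence bijective by Nakayama's lemma. It follows that $\Ext^i_A(B,A)=0$ for $i\ne\ell$, so $B$ is Cohen--Macaulay. It also follows that multiplication on the class of $\lambda$ is an isomorphism from $B$ to its canonical module $\Ext_A^\ell(B,A)$, so $B$ is Gorenstein.

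If $M'$ is not orientable, its orientation cover is $\U(n)\times_G\widetilde M$ for an equivariant double cover $\widetilde M\to M$. The action on $\widetilde M$ is polar, with sections covering those of $M$. The argument above used only connectedness of the induced $\U(n)$-manifold, so it applies to $\widetilde M$. Finally, $B$ is a direct summand of the Cohen--Macaulay $A$-module $\HG\widetilde M$.
\end{proof}

\begin{example}\label{ex:sec}
Let $M$ be the quotient of the product of round spheres $S^3\times S^3\subset\C^2\times\C^2$ by the free circle action $t(p,z_1,z_2)=(tp,tz_1,z_2)$. By O'Neill's formula, $M$ has nonnegative sectional curvature. Let $G=S^1$ rotate $z_2$. This action is polar, with section $\{z_2\in\R\}$, and its fixed set is $\{z_2=0\}\cong S^3$. If $\HG M$ were Cohen--Macaulay, it would be free over $\HG$, since there are fixed points. By localization, $M$ and $M^G$ would then have the same total Betti number. But $M$ is an $S^3$-bundle over $S^2$, so these numbers are $4$ and $2$.
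\end{example}

\section{Actions of cohomogeneity one}

Theorem~\ref{thm:one} includes manifolds with no invariant smooth structure, so we prove it directly. We use the following general result on double mapping cylinders \cite[\S3.2]{CGHM}: the even part of $\HG M$ is the fibre product $H^*_{K^-}\times_{H_H^*}H^*_{K^+}$; the odd part is, as a module over it, the quotient of $H_H^*$ by the sum of the images of $H^*_{K^\pm}$, shifted up one degree; and the product of two odd classes is zero.

In the next two lemmas $K$ is one of $K^\pm$. The first extends \cite[Prop.~4.3]{CGHM} to nonorientable bundles.

\begin{lemma}\label{lem:odd}
If $K/H$ is odd-dimensional, then $H_K^*\to H_H^*$ can be identified with the surjection $R[e]^\pi\to R^\pi$ sending $e$ to $0$.
\end{lemma}

\begin{proof}
As $K/H$ is connected, $\pi\to\pi_0K$ is onto and $K_0/H_0\to K/H$ is a finite covering. Thus $K_0/H_0$ is a rational homology sphere and this covering is a rational cohomology isomorphism. Since $H^*_{K_0}$ and $R$ are concentrated in even degrees, the Gysin sequence of $BH_0\to BK_0$ becomes
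\[
0\to H^*_{K_0}\xrightarrow{\ e\ }H^*_{K_0}\to R\to0 .
\]
An element $g\in H$ acts on the pair $(K_0,H_0)$ by conjugation. The induced map of $K_0/H_0$ covers left translation by $g$ on $K/H$, so $\pi$ acts on $e$ by the orientation character.

The polynomial ring $R$ is freely generated by a $\pi$-invariant graded subspace, which lifts equivariantly to $H^*_{K_0}$ by Maschke's theorem. The resulting equivariant homomorphism $R[e]\to H^*_{K_0}$ is bijective by the exact sequence and induction on degree. Now take $\pi$-invariants.
\end{proof}

\begin{lemma}\label{lem:even}
Suppose $K/H$ is an even-dimensional sphere, and let $S$ be a maximal torus of $H$. Then $S$ is maximal in $K$ and $N_H(S)$ has index two in $N_K(S)$. The nontrivial coset acts on $H_H^*=(H_S^*)^{N_H(S)}$ as an involution $w$ with fixed subring $H_K^*$.
\end{lemma}

\begin{proof}
Since $\chi(K/H)=2$, a maximal torus of $K$ has a fixed point on $K/H$, so the ranks agree. By conjugacy of maximal tori, $(K/H)^S=N_K(S)/N_H(S)$. This finite set has Euler characteristic $2$. Finally, $H_K^*=(H_S^*)^{N_K(S)}$.
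\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
In cases (a) and (b) the odd part vanishes by Lemma~\ref{lem:odd}. In (a) the even part is the ring of $\pi$-invariants of $R[e_-]\times_RR[e_+]=R[e_-,e_+]/(e_-e_+)$. In (b) the map $H^*_{K^-}\to H_H^*$ is injective by Lemma~\ref{lem:even}, so the even part consists of the elements of $R[e_+]^\pi$ with constant term in $H^*_{K^-}$.

In (c) the even part is the joint $1$-eigenspace of $w_\pm$ on $H_H^*$. Choose an inner product on each degree of $H_S^*$ invariant under the finite group $W_S$. Both $w_\pm$ are then orthogonal involutions. So the orthogonal complement of $H^*_{K^-}+H^*_{K^+}$ in $H_H^*$ is their joint $(-1)$-eigenspace. This is a submodule over the even part, and it maps isomorphically onto the quotient describing the odd part.
\end{proof}

\begin{remark}
When both bundles $BH\to BK^\pm$ are orientable, \cite[Thm.~1.2]{CGHM} says that the odd part in (c) is free of rank one over the even part. One can say exactly when this persists. Let $\Xi\le W_S$ be generated by the images of $N_{K^\pm}(S)$. The odd part vanishes unless $\Xi$ has a character $\chi$ equal to $1$ on $N_H(S)$ and to $-1$ on the complementary cosets in both $N_{K^\pm}(S)$. In that event it is the module of $\chi$-semi-invariants in $H_S^*$, shifted by one. Let $\delta$ be the product of the equations of the mirrors of those reflections in $\Xi$ on which $\chi=-1$. By a theorem of Stanley \cite[\S2]{Stanley}, this module is free of rank one if and only if $\delta$ is itself $\chi$-semi-invariant, and then $\delta$ generates it.
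\end{remark}

\begin{example}
None of the following satisfies the hypotheses of \cite[Thms.~1.1, 1.2]{CGHM}.
\begin{enumerate}
\item[(i)] For $\SO(3)$ acting irreducibly on $S^4$, we have $H\cong(\mathbb Z/2)^2$ and $K^\pm\cong\mathrm O(2)$, and the two orientation characters are distinct and nontrivial. Part (a) gives $\Q[p_-,p_+]/(p_-p_+)$, with $p_\pm=e_\pm^2$ of degree $4$.
\item[(ii)] For $\SO(3)$ acting on $\R P^3\#\R P^3$, we have $H=\SO(2)$ and $K^\pm\cong\mathrm O(2)$, so $w_\pm$ negate the generator of $H_H^*=\Q[u]$. Part (c) gives $\Q[u^2]\otimes H^*S^3$.
\item[(iii)] Let $H$ be a maximal torus of $G=\SO(3)^2$, and let $K^-=K^+$ be generated by $H$ and an element inverting it. The even part consists of the even polynomials in two variables and the odd part of the odd ones. The odd part needs two generators, so the ring is not the tensor product of its even part with the cohomology of a sphere.
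\end{enumerate}
\end{example}

\end{document}
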